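\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2cm,top=2.3cm,right=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Kac and Berezin inequalities for the Hardy operator]
{Kac and Berezin inequalities at high energies\\ for the critical Hardy operator on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the optimal Hardy potential is subtracted from the Dirichlet Laplacian,
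the perimeter term disappears from Weyl's law. We find the term that replaces it,
for the heat trace and for Riesz means of high order, with an error bound that is
uniform over all bounded convex domains. This term is negative. Consequently the
inequalities of Kac and Berezin remain true, with their semiclassical constants,
above an energy threshold that depends on the domain only through its inradius.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge 2$, be a bounded convex domain with inradius $r$, and let
$\delta(x)=\dist(x,\partial\Omega)$. We prove that the eigenvalues $\lambda_j$ of the
\emph{critical Hardy operator} $H=-\Delta-1/(4\delta^2)$ in $L^2(\Omega)$ satisfy
\emph{Kac's inequality} and \emph{Berezin's inequality}
\begin{align}
\sum_j e^{-t\lambda_j}&\le \frac{\lvert\Omega\rvert}{(4\pi t)^{n/2}}
&&\text{for } 0<t\le r^2/K_1\,,\label{e.kac}\\
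\sum_j(\Lambda-\lambda_j)_+^\gamma&\le L_{\gamma,n}\,\lvert\Omega\rvert\,\Lambda^{\gamma+n/2}
&&\text{for } \Lambda\ge K_2/r^2\,.\label{e.berezin}
\end{align}
Here $\gamma>n/2+8$, the numbers $K_1=K_1(n)$ and $K_2=K_2(n,\gamma)$ do not depend on $\Omega$, and
\[
L_{\gamma,n}=\frac{\Gamma(\gamma+1)}{(4\pi)^{n/2}\,\Gamma(\gamma+1+n/2)}
\]
is the semiclassical constant. No regularity of $\partial\Omega$ is assumed.
The constants on the right-hand sides cannot be lowered, and $1/4$ is the optimal
constant in Hardy's inequality on a convex domain~\cite{MMP}.

Both inequalities come from two-term asymptotic formulas. Let $P(\rho)$ be the perimeter of
the inner parallel set $\{\delta>\rho\}$. For the heat trace, Theorem~\ref{t.main} states that
\begin{equation}\label{e.asymptotic}
\lvert\Omega\rvert-(4\pi t)^{n/2}\sum_j e^{-t\lambda_j}
=\biggl(1+O\Bigl(\frac{1}{\log(r^2/t)}\Bigr)\biggr)\,
\frac t4\int_{\sqrt t}^\infty\frac{P(0)-P(\rho)}{\rho^2}\,d\rho
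\end{equation}
for $0<t\le r^2/4$, where the implied constant depends only on $n$. For a fixed domain, the
right-hand side has the order $t\log(1/t)$. Its coefficient is a multiple of the total mean
curvature if $\Omega$ is smooth, and it is given by the dihedral angles and the edges if
$\Omega$ is a polytope; see Corollary~\ref{c.log} and Remark~\ref{r.examples}.

For the Dirichlet Laplacian, inequalities~\eqref{e.kac} and~\eqref{e.berezin} hold for all
$t,\Lambda>0$ and $\gamma\ge1$; see \cite{Kac,Berezin,LiYau}. For $H$, bounds of this form with
larger constants follow from the Hardy--Lieb--Thirring inequalities of Frank and
Loss~\cite{FrankLoss}. The question whether the Hardy term can be subtracted at no cost in the
constant is a spectral counterpart of the one answered in~\cite{BFL} for the Sobolev inequality
in the three-dimensional half space. It is delicate even in the limit $\Lambda\to\infty$.
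Frank and Larson~\cite{FLsingular} found the two-term asymptotics of the Riesz mean of order one
for $-\Delta+(b^2-\frac14)\delta^{-2}$ in $C^1$ domains, and their second term is proportional to
$-b\,P(0)$. At the critical value $b=0$, their theorem shows that the left-hand side
of~\eqref{e.asymptotic} is $o(\sqrt t)$, and it leaves open both the size and the sign of this
quantity. Formula~\eqref{e.asymptotic} determines them for every convex domain.

Two-term estimates that are uniform over convex domains are known for the Dirichlet and Neumann
Laplacians \cite{FLRiesz,FLNeumann}. The remainders in those papers are larger than the curvature
terms, which we have to resolve here. Logarithmic terms in heat expansions are familiar from the
theory of regular singular operators \cite{Callias,BruningSeeley}.

We do not know whether~\eqref{e.kac} and~\eqref{e.berezin} hold for all $t$ and $\Lambda$, and our
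method does not reach the classical exponent $\gamma=1$. For all $\Lambda>0$ and $\gamma\ge3/2$
we obtain~\eqref{e.berezin} only with the Hardy constant $1/(4n)$ in place of $1/4$; see
Proposition~\ref{p.all}.

The proof is organized around the nonnegative measure $\mu=-\Delta\delta$, which is studied in
Section~\ref{s.distance}. In Section~\ref{s.gaussian} we combine the ground state representation
of $H$ with a weighted Sobolev inequality, and obtain a Gaussian bound for the heat kernel with
constants depending only on $n$. In Section~\ref{s.comparison} we insert $\delta$ into the
explicit formula for the heat kernel of a half space. The error made in the heat equation then
consists of two terms, one containing $\mu$ and the other the first order Taylor remainder of
$\delta$. Both are controlled by a single integral against $\mu$, so that the boundary need not be
localized or flattened. By the Brunn--Minkowski theorem, this integral is smaller than the main
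term by a logarithmic factor. Inequalities~\eqref{e.kac} and~\eqref{e.berezin} are deduced in
Section~\ref{s.main}.

\subsection*{Notation}
Except in Proposition~\ref{p.all}, $\Omega\subset\R^n$ is a nonempty bounded open convex set,
$n\ge2$, and $r=\max\delta$. The Lebesgue measure of $\Omega$ is $\lvert\Omega\rvert$. For
$\rho\ge0$ we put $\Omega_\rho=\{x\in\Omega:\delta(x)>\rho\}$ and
$P(\rho)=\mathcal H^{n-1}(\partial\Omega_\rho)$; thus $P(\rho)=0$ for $\rho\ge r$.
The operator $H$ is the Friedrichs extension associated with the form
\[
\E(u)=\int_\Omega\Bigl(\lvert\nabla u\rvert^2-\frac{u^2}{4\delta^2}\Bigr)\,dx\,,
\qquad u\in C_0^\infty(\Omega)\,.
\]
Its form domain is denoted by $\F$; it contains all Lipschitz functions with compact support in
$\Omega$. The corresponding bilinear form $\E(\cdot,\cdot)$ is extended to complex functions
bilinearly. Powers of complex numbers with positive real part are principal values.
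Unless other parameters are listed, $C$ stands for a positive constant that depends only on $n$
and may change from line to line.

\section{The distance function of a convex domain}\label{s.distance}

This section contains the geometric part of the proof. The function $\delta$ is concave and
$1$-Lipschitz, and $\lvert\nabla\delta\rvert=1$ almost everywhere. Hence $\mu=-\Delta\delta$ is a
nonnegative Radon measure in $\Omega$. By mollification,
\begin{equation}\label{e.mu}
\int_\Omega\varphi\,d\mu=\int_\Omega\nabla\varphi\cdot\nabla\delta\,dx
\end{equation}
for every continuous $\varphi\in W^{1,2}(\Omega)$ with compact support in $\Omega$.

We use the Brunn--Minkowski theorem for the surface area: on bounded convex domains, the functional
$A\mapsto\mathcal H^{n-1}(\partial A)^{1/(n-1)}$ is concave with respect to Minkowski addition
\cite[Theorem 7.4.5]{Schneider}. This functional is also monotone under inclusion.

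\begin{lem}\label{l.k}
Let $k(\rho)=(P(0)-P(\rho))/\rho$ for $\rho>0$. Then
\begin{equation}\label{e.k}
k(\rho_1)\le(n-1)\,k(\rho_2)\qquad\text{whenever } 0<\rho_1\le\rho_2\le r\,.
\end{equation}
Moreover, $P$ is right-continuous and the finite limit $\kappa(\Omega)=\lim_{\rho\to0}k(\rho)$ exists.
\end{lem}

\begin{proof}
Concavity of $\delta$ gives
$(1-\tau)\Omega_{\rho_1}+\tau\Omega_{\rho_2}\subset\Omega_{(1-\tau)\rho_1+\tau\rho_2}$
for $0\le\tau\le1$. Therefore
\[
f(\rho)=1-\bigl(P(\rho)/P(0)\bigr)^{1/(n-1)}
\]
is convex on $[0,r)$, and also on $[0,r]$ since $0\le f\le 1=f(r)$. As $f(0)=0$, the function $f$ is
continuous on $[0,r)$ and $f(\rho)/\rho$ is nondecreasing. All claims now follow from the identity
$\rho\,k(\rho)=P(0)\bigl(1-(1-f(\rho))^{n-1}\bigr)$ and the inequalities
$f\le1-(1-f)^{n-1}\le(n-1)f$.
\end{proof}

\begin{lem}\label{l.mu}
We have $\mu(\Omega_\rho)=P(\rho)$ for all $\rho\ge0$; in particular, $\mu$ is finite.
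If $g\in C^1([0,r])$ and $g(0)=0$, then
\begin{equation}\label{e.g}
\int_\Omega g(\delta)\,d\mu=\int_\Omega g'(\delta)\,dx\,.
\end{equation}
\end{lem}

\begin{proof}
If $g$ vanishes near $0$, then~\eqref{e.g} is~\eqref{e.mu} with $\varphi=g(\delta)$. By Fubini's
theorem and the coarea formula, the two sides of~\eqref{e.g} are
$\int_0^r g'(\rho)\mu(\Omega_\rho)\,d\rho$ and $\int_0^r g'(\rho)P(\rho)\,d\rho$.
Thus $\mu(\Omega_\rho)=P(\rho)$ for almost every $\rho$, and then for every $\rho\ge0$ by
right-continuity. The same two formulas give~\eqref{e.g} in general.
\end{proof}

The next two quantities will be the main term and the remainder in our asymptotic formulas.

\begin{defn}\label{d.MR}
Let $W(\tau)=\tau^{-1/2}(1+\tau)^{-5/2}$ for $\tau>0$. For $\ell>0$ we define
\[
M(\ell)=\int_\Omega\frac{d\mu}{\max\{\delta,\ell\}}\,,\qquad
R(\ell)=\frac1\ell\int_\Omega W(\delta/\ell)\,d\mu\,.
\]
\end{defn}

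By Lemma~\ref{l.mu} we have $\mu(\{\delta\le\rho\})=\rho\,k(\rho)$, and so
\begin{equation}\label{e.M}
M(\ell)=\int_\ell^\infty k(\rho)\,\frac{d\rho}{\rho}
=\int_\ell^\infty\frac{P(0)-P(\rho)}{\rho^2}\,d\rho\,.
\end{equation}

\begin{lem}\label{l.log}
If $0<\ell\le r/2$, then
\[
M(\ell)\ge\frac{P(0)}{r}\ge\frac{\lvert\Omega\rvert}{r^2}\qquad\text{and}\qquad
R(\ell)\le C\min\biggl\{\frac{P(0)}{r}\,,\,\frac{M(\ell)}{\log(r/\ell)}\biggr\}\,.
\]
\end{lem}

\begin{proof}
The lower bounds hold because $\max\{\delta,\ell\}\le r$ and
$\lvert\Omega\rvert=\int_\Omega\delta\,d\mu\le rP(0)$. Since $0\le-W'(\tau)\le3W(\tau)/\tau$,
Fubini's theorem gives
\[
R(\ell)\le 3\int_0^\infty k(\rho)\,
\min\bigl\{(\rho/\ell)^{1/2},(\ell/\rho)^{2}\bigr\}\,\frac{d\rho}{\rho}\,.
\]
By~\eqref{e.k} we have $k\le(n-1)P(0)/r$ everywhere, whence $R(\ell)\le CP(0)/r$.
For the other bound, split the integral at $\rho_*=\sqrt{\ell r}$. Using~\eqref{e.k} for
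$\rho<\rho_*$ and~\eqref{e.M} for $\rho>\rho_*$, we get
$R(\ell)\le Ck(\rho_*)+3(\ell/r)M(\ell)$. It remains to note that $\ell/r\le1/\log(r/\ell)$ and that,
by~\eqref{e.k} again,
\[
M(\ell)\ge\int_{\rho_*}^r k(\rho)\,\frac{d\rho}{\rho}\ge\frac{k(\rho_*)}{2(n-1)}\log(r/\ell)\,.\qedhere
\]
\end{proof}

For almost every $x\in\Omega$ and all $y\in\Omega$, we write
\[
D(x,y)=\delta(x)+\nabla\delta(x)\cdot(y-x)-\delta(y)\,.
\]
This Taylor remainder is nonnegative by concavity. The following lemma bounds its weighted
average in terms of $R$.

\begin{lem}\label{l.taylor}
For all $h\in\R^n$ and $\ell>0$,
\[
\int_{\Omega\cap(\Omega-h)}W(\delta(x)/\ell)\,D(x,x+h)\,dx
\le2\lvert h\rvert^2\,(1+\lvert h\rvert/\ell)^{5/2}\,\ell R(\ell)\,.
\]
\end{lem}

\begin{proof}
Let $\varphi$ be continuous, with compact support in $\Omega\cap(\Omega-h)$, and such that
$0\le\varphi\le W(\delta/\ell)$. A mollification $\delta_\varepsilon$ of $\delta$ is concave, so
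$-\partial_h^2\delta_\varepsilon\le-\lvert h\rvert^2\Delta\delta_\varepsilon$. Applying Taylor's formula
to $\delta_\varepsilon$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{e.taylor}
\int\varphi(x)D(x,x+h)\,dx\le\lvert h\rvert^2\int_\Omega\int_0^1\varphi(\xi-\tau h)\,d\tau\,d\mu(\xi)\,.
\end{equation}
The passage to the limit is justified since the inner integral on the right is a continuous function
of $\xi$, with compact support in the convex set $\Omega$.

Fix $\xi\in\Omega$ and let $\tau_0=\sup\{\tau\in[0,1]:\xi-\tau h\in\Omega\}$. For $0\le\tau<\tau_0$,
the concavity and the Lipschitz continuity of $\delta$ give, respectively,
\[
\delta(\xi-\tau h)\ge\Bigl(1-\frac{\tau}{\tau_0}\Bigr)\delta(\xi)\qquad\text{and}\qquad
1+\frac{\delta(\xi)}{\ell}\le\Bigl(1+\frac{\lvert h\rvert}{\ell}\Bigr)\Bigl(1+\frac{\delta(\xi-\tau h)}{\ell}\Bigr)\,.
\]
As $\int_0^{\tau_0}(1-\tau/\tau_0)^{-1/2}\,d\tau\le2$, the inner integral in~\eqref{e.taylor} is at most
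$2(1+\lvert h\rvert/\ell)^{5/2}W(\delta(\xi)/\ell)$. We conclude by taking the supremum over $\varphi$.
\end{proof}

\section{A Gaussian estimate for the heat kernel}\label{s.gaussian}

The aim of this section is Theorem~\ref{t.gauss}. For smooth convex domains and real times,
two-sided estimates for the heat kernel of $H$ were proved in~\cite{FMoT}. We need only an upper bound,
but it has to hold without smoothness and with a constant that is independent of $\Omega$.

\begin{thm}\label{t.gauss}
The operator $H$ is nonnegative and has discrete spectrum. If $\re z>0$, then $e^{-zH}$ is of trace class
and has a bounded continuous kernel $p_z$. With $a=\lvert z\rvert/\re z$, we have
\begin{equation}\label{e.gauss}
\lvert p_z(x,y)\rvert\le C\,a^{n/2}\lvert z\rvert^{-n/2}
\exp\Bigl(-\frac{\lvert x-y\rvert^2}{8a\lvert z\rvert}\Bigr)\,,\qquad x,y\in\Omega\,.
\end{equation}
\end{thm}

We start from the well-known ground state representation; cf.~\cite{BrezisMarcus}. Let $v$ be a real
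Lipschitz function with compact support in $\Omega$, and let $u=\delta^{1/2}v$. Expanding
$\lvert\nabla u\rvert^2$ and using~\eqref{e.mu} with $\varphi=v^2$, we find that
\begin{equation}\label{e.gsr}
\E(u)=\int_\Omega\lvert\nabla v\rvert^2\,\delta\,dx+\frac12\int_\Omega v^2\,d\mu\,.
\end{equation}
The right-hand side satisfies a Nash inequality of dimension $n+1$. We derive it from the $L^1$ Sobolev
inequality, in the manner of~\cite{FMaT}. Below, $\lVert\cdot\rVert_{q,\delta}$ is the norm of
$L^q(\Omega,\delta\,dx)$.

\begin{prop}\label{p.nash}
For $u$ and $v$ as above,
\begin{equation}\label{e.l2}
\int_\Omega v^2\,dx\le5\,\E(u)^{1/2}\lVert v\rVert_{2,\delta}
\end{equation}
and
\begin{equation}\label{e.nash}
\lVert v\rVert_{2,\delta}^{2+4/(n+1)}\le C\,\E(u)\,\lVert v\rVert_{1,\delta}^{4/(n+1)}\,.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $v\ne0$. Write $A=\E(u)^{1/2}\lVert v\rVert_{2,\delta}$, so that
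$\int_\Omega\lvert\nabla(v^2)\rvert\,\delta\,dx\le2A$ by~\eqref{e.gsr}. Taking
$\varphi=v^2\min\{\delta,\ell\}$ in~\eqref{e.mu}, we get
\[
\int_{\{\delta<\ell\}}v^2\,dx\le\ell\int_\Omega v^2\,d\mu+2A\le2\ell\,\E(u)+2A\,.
\]
The integral of $v^2$ over $\{\delta\ge\ell\}$ is at most $\ell^{-1}\lVert v\rVert_{2,\delta}^2$. The choice
$\ell=\lVert v\rVert_{2,\delta}\,\E(u)^{-1/2}$ gives~\eqref{e.l2}.

It follows that $\int_\Omega\lvert\nabla(\delta v^2)\rvert\,dx\le7A$. By the inequalities of H\"older and Sobolev,
\[
\int_\Omega\lvert v\rvert^{2+2/n}\,\delta\,dx
\le\lVert\delta v^2\rVert_{L^{n/(n-1)}(\Omega)}\Bigl(\int_\Omega v^2\,dx\Bigr)^{1/n}\le CA^{1+1/n}\,,
\]
that is, $\lVert v\rVert_{2+2/n,\delta}^2\le CA$. Inequality~\eqref{e.nash} follows from this and the
interpolation inequality
$\lVert v\rVert_{2,\delta}^{n+2}\le\lVert v\rVert_{1,\delta}\lVert v\rVert_{2+2/n,\delta}^{n+1}$.
\end{proof}

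\begin{proof}[Proof of Theorem \ref{t.gauss}]
By~\eqref{e.gsr}, we have $H\ge0$, and $\delta^{-1/2}e^{-tH}\delta^{1/2}$ is a symmetric sub-Markovian
semigroup on the finite measure space $(\Omega,\delta\,dx)$. Inequality~\eqref{e.nash} extends to its form
domain by density. By Nash's theorem \cite[Theorem 2.4.6]{Davies}, the norm of this semigroup from $L^2$ to
$L^\infty$ is therefore at most $Ct^{-(n+1)/4}$. In other words,
\begin{equation}\label{e.boundary}
\lvert e^{-tH}f(x)\rvert^2\le C\,\delta(x)\,t^{-(n+1)/2}\lVert f\rVert_{L^2(\Omega)}^2\,,\qquad t>0\,.
\end{equation}
Hence $e^{-tH}$ is a Hilbert--Schmidt operator for all $t>0$, and so it is of trace class.
Let $(u_j)$ be an orthonormal basis of real eigenfunctions. They are continuous in $\Omega$ by elliptic
regularity, and $u_j^2\le C(1+\lambda_j)^{(n+1)/2}\delta$ by~\eqref{e.boundary}. Thus the series
\[
p_z(x,y)=\sum_j e^{-z\lambda_j}u_j(x)u_j(y)
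\]
converges uniformly in $x,y\in\Omega$, and locally uniformly in $\{\re z>0\}$.

Next we claim that
\begin{equation}\label{e.interior}
\lvert e^{-tH}f(x)\rvert^2\le C\,t^{-n/2}\lVert f\rVert_{L^2(\Omega)}^2\,,\qquad x\in\Omega\,,\ t>0\,.
\end{equation}
If $\delta(x)\le\sqrt t$, this follows from~\eqref{e.boundary}. Otherwise $1/(4\delta^2)\le1/t$ in the ball
$B$ with center $x$ and radius $\sqrt t/2$, and hence $e^{-s/t}\lvert e^{-sH}f\rvert$ is a subsolution of the
heat equation in $(0,\infty)\times B$. Then~\eqref{e.interior} follows from the $L^2$ mean value inequality
in $(3t/4,t)\times B$, because $e^{-sH}$ is a contraction in $L^2(\Omega)$. Taking the supremum over $f$
in~\eqref{e.interior}, we see that $p_t(x,x)\le Ct^{-n/2}$.

Let $\xi$ be a real Lipschitz function. By~\eqref{e.gsr}, multiplication by $e^\xi$ is bounded on $\F$, and
for real $u\in\F$ we have
\[
\E(u,e^{2\xi}u)=\E(e^\xi u)-\int_\Omega\lvert\nabla\xi\rvert^2e^{2\xi}u^2\,dx
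\ge-\lVert\nabla\xi\rVert_\infty^2\lVert e^\xi u\rVert_{L^2(\Omega)}^2\,.
\]
Gronwall's lemma gives $\lVert e^\xi e^{-tH}e^{-\xi}\rVert\le\exp(t\lVert\nabla\xi\rVert_\infty^2)$.
Choosing for $\xi$ a suitable multiple of $\dist(\cdot,\supp f)$, we arrive at the Davies--Gaffney estimate
\[
\lvert\langle e^{-tH}f,g\rangle\rvert\le
\exp\Bigl(-\frac{\dist(\supp f,\supp g)^2}{4t}\Bigr)\lVert f\rVert_{L^2(\Omega)}\lVert g\rVert_{L^2(\Omega)}\,.
\]
According to Coulhon and Sikora \cite[Theorem 4.1]{CoulhonSikora}, if a nonnegative self-adjoint operator
satisfies this estimate and $p_t(x,x)\le Ct^{-n/2}$ for all $x$ and $t$, then
\[
\lvert p_z(x,y)\rvert\le C(\re z)^{-n/2}\Bigl(1+\re\frac{\lvert x-y\rvert^2}{4z}\Bigr)^{n/2}
\exp\Bigl(-\re\frac{\lvert x-y\rvert^2}{4z}\Bigr)\,,\qquad\re z>0\,.
\]
Since $\re z=\lvert z\rvert/a$ and $\re(1/z)=1/(a\lvert z\rvert)$, this implies~\eqref{e.gauss}.
\end{proof}

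\section{Comparison with the half space}\label{s.comparison}

In this section we estimate the heat trace at all complex times.

\begin{thm}\label{t.trace}
Let $\re z>0$, and write $\ell=\lvert z\rvert^{1/2}$ and $a=\lvert z\rvert/\re z$. Then
\[
\Bigl\lvert(4\pi z)^{n/2}\Tr e^{-zH}-\lvert\Omega\rvert+\frac z4\,M(\ell)\Bigr\rvert\le C\,a^{n+6}\,\ell^2R(\ell)\,.
\]
\end{thm}

As in the classical parametrix method (see e.g.~\cite{McKeanSinger}), we compare $p_z$ with an explicit
kernel by means of Duhamel's formula. Let $I_\nu$ be the modified Bessel function, and put
\[
\psi_\nu(\zeta)=\sqrt{2\pi\zeta}\,e^{-\zeta}I_\nu(\zeta)\,,\qquad\psi=\psi_0\,,\qquad\re\zeta>0\,.
\]
The function $\psi(\zeta)/\sqrt\zeta$ is entire, and Bessel's equation takes the form
\begin{equation}\label{e.ode}
\psi''+2\psi'+\frac{\psi}{4\zeta^2}=0\,.
\end{equation}
By \cite[(10.40.5)]{NIST}, for $\nu\in\{0,1\}$, $\re\zeta>0$ and $\lvert\zeta\rvert\ge1/2$,
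\begin{equation}\label{e.bessel}
\Bigl\lvert\psi_\nu(\zeta)-1+\frac{4\nu^2-1}{8\zeta}\Bigr\rvert
\le C\bigl(\lvert\zeta\rvert^{-2}+e^{-2\re\zeta}\bigr)\le\frac{C}{(\re\zeta)^2}\,.
\end{equation}
Thus $\psi$ is bounded and $\lvert\psi(\zeta)-1\rvert\le C/\re\zeta$ in the whole right half plane.
Cauchy's estimate gives $\lvert\psi'(\zeta)\rvert\le C(\re\zeta)^{-2}$. Taking the behavior at $0$ into
account, we conclude that
\begin{equation}\label{e.derivative}
\lvert\zeta\psi'(\zeta)\rvert\le C\Bigl(\frac{\lvert\zeta\rvert}{\re\zeta}\Bigr)^2
\min\bigl\{\lvert\zeta\rvert^{1/2},\lvert\zeta\rvert^{-1}\bigr\}\,.
\end{equation}

For $x,y\in\Omega$ and $\re w>0$, let $G_w(x,y)=(4\pi w)^{-n/2}e^{-\lvert x-y\rvert^2/(4w)}$ and
\[
\Phi_w(x,y)=G_w(x,y)\,\psi(\zeta)\,,\qquad
J_w(x,y)=G_w(x,y)\,\frac{\zeta\psi'(\zeta)}{\delta(x)}\,,\qquad
\text{where }\zeta=\frac{\delta(x)\delta(y)}{2w}\,.
\]
In a half space, $\Phi_w$ is the heat kernel of the critical Hardy operator. The next lemma identifies the
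error that it produces in a convex domain.

\begin{lem}\label{l.error}
Fix $y\in\Omega$ and $w$ with $\re w>0$, and regard $\Phi_w$, $J_w$ and $D$ as functions of $x$. Then
$\Phi_w\in\F$, and for every $u\in\F$ that is continuous in $\Omega$,
\begin{equation}\label{e.error}
\int_\Omega u\,\partial_w\Phi_w\,dx+\E(u,\Phi_w)=\int_\Omega u\,J_w\,d\mu-\frac1w\int_\Omega u\,J_w\,D\,dx\,.
\end{equation}
\end{lem}

\begin{proof}
The functions $\delta^{-1/2}\Phi_w$ and $\delta^{1/2}J_w$ are bounded and Lipschitz in $\Omega$. For small
$\varepsilon>0$, let $\chi_\varepsilon$ be the truncation of $\log(\delta/\varepsilon^2)/\log(1/\varepsilon)$
to the interval $[0,1]$. The coarea formula gives
\[
\int_\Omega\lvert\nabla\chi_\varepsilon\rvert^2\,\delta\,dx\le\frac{P(0)}{\log(1/\varepsilon)}\,.
\]
Since $\mu$ is finite, identity~\eqref{e.gsr} and dominated convergence show that $\chi_\varepsilon\Phi_w$ is
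Cauchy in $\F$ as $\varepsilon\to0$. Hence $\Phi_w\in\F$.

For $g\in C^2(0,\infty)$, formula~\eqref{e.mu} implies that $\Delta g(\delta)=g''(\delta)-g'(\delta)\mu$ in the
sense of distributions. We also have $\partial_wG_w=\Delta G_w$ and $\nabla G_w=-G_w\,(x-y)/(2w)$. Therefore
\[
\Bigl(\partial_w-\Delta-\frac1{4\delta^2}\Bigr)\Phi_w
=G_w\biggl(-\frac{\zeta\psi'}{w}+\frac{(x-y)\cdot\nabla\delta}{w}\,\frac{\zeta\psi'}{\delta}
-\frac{\zeta^2}{\delta^2}\Bigl(\psi''+\frac{\psi}{4\zeta^2}\Bigr)+\frac{\zeta\psi'}{\delta}\,\mu\biggr)\,,
\]
where $\delta=\delta(x)$. By~\eqref{e.ode}, the third term in the large parentheses equals
\[
\frac{2\zeta^2\psi'}{\delta^2}=\frac{\zeta\psi'}{\delta}\,\frac{\delta(y)}{w}\,.
\]
The right-hand side is thus $J_w\,(\mu-D/w)$, which proves~\eqref{e.error} for $u\in C_0^\infty(\Omega)$.

In the general case, choose $f_i\in C_0^\infty(\Omega)$ with $f_i\to u$ in $\F$, and put
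$v_i=\delta^{-1/2}f_i$ and $v=\delta^{-1/2}u$. By~\eqref{e.gsr} and~\eqref{e.l2}, the functions $v_i$ converge to
$v$ in $L^2(\Omega)$ and in $W^{1,2}_{\mathrm{loc}}(\Omega)$, and they form a Cauchy sequence in $L^2(\mu)$.
Their limit in $L^2(\mu)$ is also $v$, because~\eqref{e.mu} gives $\int\eta v_i\,d\mu\to\int\eta v\,d\mu$ for all
$\eta\in C_0^\infty(\Omega)$. As $\delta^{1/2}J_w$ and $D$ are bounded, we may pass to the limit in~\eqref{e.error}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.trace}]
Write $z=t\omega$, where $t=\ell^2$ and $\lvert\omega\rvert=1$. For $y\in\Omega$ and $0<s<t$, let
\[
\phi_y(s)=\int_\Omega p_{(t-s)\omega}(x,y)\,\Phi_{s\omega}(x,y)\,dx\,.
\]
We first check that $\phi_y(0+)=p_z(y,y)$ and $\phi_y(t-)=\Phi_z(y,y)$. As $s\to0$, both
$\Phi_{s\omega}(\cdot,y)$ and $p_{s\omega}(\cdot,y)$ are bounded in $L^1(\Omega)$, and they tend to zero in $L^1$
outside every neighborhood of $y$. It is therefore enough to show that their integrals against a function
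$\eta\in C_0^\infty(\Omega)$ tend to $\eta(y)$. For $\Phi_{s\omega}$ this holds because $\psi$ is bounded and
$\psi(\zeta)\to1$ as $\re\zeta\to\infty$. For $p_{s\omega}$ it follows from~\eqref{e.gauss} and the identity
$e^{-s\omega H}\eta-\eta=-\omega\int_0^se^{-\tau\omega H}H\eta\,d\tau$, since $H\eta$ is bounded.

The function $p_w(\cdot,y)$ is continuous, it belongs to the domain of $H$, and
$\partial_wp_w(\cdot,y)=-Hp_w(\cdot,y)$. Hence Lemma~\ref{l.error} gives
\begin{equation}\label{e.duhamel}
\lvert\phi_y'(s)\rvert\le\int_\Omega\bigl\lvert p_{(t-s)\omega}(x,y)\,J_{s\omega}(x,y)\bigr\rvert\,
\Bigl(d\mu(x)+\frac{D(x,y)}{s}\,dx\Bigr)\,.
\end{equation}

To estimate the integrand, put $h=y-x$ and $\zeta=\delta(x)\delta(y)/(2s\omega)$. We claim that
\begin{equation}\label{e.weight}
\frac{\min\{\lvert\zeta\rvert^{1/2},\lvert\zeta\rvert^{-1}\}}{\delta(x)}
\le C\,s^{-1/2}\,(1+\lvert h\rvert/\ell)^2\,W(\delta(x)/\ell)\,.
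\end{equation}
If $\delta(x)\le\ell$, we bound the minimum by $\lvert\zeta\rvert^{1/2}$ and use
$\delta(y)\le\ell+\lvert h\rvert$. Suppose that $\delta(x)>\ell$. If $\lvert h\rvert\le\delta(x)/2$, then
$\lvert\zeta\rvert^{-1}\le4\ell^2/\delta(x)^2$, and otherwise the minimum is at most
$1\le4\lvert h\rvert^2/\delta(x)^2$. In both cases the left-hand side of~\eqref{e.weight} does not exceed
$4(\ell+\lvert h\rvert)^2\delta(x)^{-3}$. This proves the claim, since $\ell^{-1}\le s^{-1/2}$.

Let $\sigma=\min\{s,t-s\}$, so that $s(t-s)\ge\sigma t/2$. From~\eqref{e.gauss}, \eqref{e.derivative}
and~\eqref{e.weight} we obtain
\[
\bigl\lvert p_{(t-s)\omega}(x,y)\,J_{s\omega}(x,y)\bigr\rvert
\le\frac{C\,a^{n/2+2}}{(\sigma t)^{n/2}\,s^{1/2}}\,
e^{-\lvert h\rvert^2/(8a\sigma)}\,(1+\lvert h\rvert/\ell)^2\,W(\delta(x)/\ell)\,.
\]
We insert this into~\eqref{e.duhamel}, integrate over $y\in\Omega$, and carry out the integration in $x$ first,
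with $h$ fixed. The term with $\mu$ is handled by Definition~\ref{d.MR}, and the term with $D$ by
Lemma~\ref{l.taylor}. Since $\sigma\le s\le\ell^2$, the result is
\begin{align*}
\int_\Omega\lvert\phi_y'(s)\rvert\,dy
&\le\frac{C\,a^{n/2+2}\,\ell R(\ell)}{t^{n/2}\,s^{1/2}}
\int_{\R^n}e^{-\lvert h\rvert^2/(8a\sigma)}\Bigl(1+\frac{\lvert h\rvert}{\sqrt\sigma}\Bigr)^{13/2}\frac{dh}{\sigma^{n/2}}\\
&\le\frac{C\,a^{n+6}\,\ell R(\ell)}{t^{n/2}\,s^{1/2}}\,.
\end{align*}
Integration over $0<s<t$ now yields
\begin{equation}\label{e.compare}
\Bigl\lvert(4\pi z)^{n/2}\Tr e^{-zH}-\int_\Omega\psi\Bigl(\frac{\delta^2}{2z}\Bigr)\,dx\Bigr\rvert
\le C\,a^{n+6}\,\ell^2R(\ell)\,.
\end{equation}

It remains to evaluate the integral in~\eqref{e.compare}. By~\eqref{e.g}, it equals
$\lvert\Omega\rvert-\int_\Omega S(\delta)\,d\mu$, where
\[
S(\rho)=\int_0^\rho\Bigl(1-\psi\Bigl(\frac{\tau^2}{2z}\Bigr)\Bigr)\,d\tau
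=\rho\,\Bigl(1-\frac{\psi_0+\psi_1}{2}\Bigl(\frac{\rho^2}{2z}\Bigr)\Bigr)\,.
\]
The last equality holds because $\zeta e^{-\zeta}(I_0(\zeta)+I_1(\zeta))$ is a primitive of
$e^{-\zeta}I_0(\zeta)$. If $\rho\le\ell$, then $\lvert S(\rho)\rvert\le C\ell$. If $\rho\ge\ell$,
then~\eqref{e.bessel} gives $\lvert S(\rho)-z/(4\rho)\rvert\le Ca^2\ell^4\rho^{-3}$. Thus, for all $\rho>0$,
\[
\Bigl\lvert S(\rho)-\frac{z}{4\max\{\rho,\ell\}}\Bigr\rvert\le C\,a^2\,\ell\,W(\rho/\ell)\,.
\]
Hence $\bigl\lvert\int_\Omega S(\delta)\,d\mu-zM(\ell)/4\bigr\rvert\le Ca^2\ell^2R(\ell)$, and the theorem
follows from~\eqref{e.compare}.
\end{proof}

\begin{rem}
A nonzero limit of $S$ at infinity would have produced a term proportional to $\mu(\Omega)=P(0)$. The fact that
this limit is zero accounts for the absence of the perimeter from the expansion. The slow decay
$S(\rho)\sim z/(4\rho)$ is the source of the logarithm.
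\end{rem}

\section{Kac and Berezin inequalities on convex domains}\label{s.main}

We can now prove the results announced in the Introduction. In view of~\eqref{e.M}, part (a) of the following
theorem contains formula~\eqref{e.asymptotic}.

\begin{thm}\label{t.main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded convex domain with inradius $r$, and let $\lambda_j$ be the
eigenvalues of $H=-\Delta-1/(4\delta^2)$. Assume that $0<\ell\le r/2$.

\textup{(a)} For $t=\ell^2$,
\[
\sum_je^{-t\lambda_j}=(4\pi t)^{-n/2}\Bigl(\lvert\Omega\rvert-(1+\varepsilon_1)\,\frac t4\,M(\ell)\Bigr)\,,
\qquad\lvert\varepsilon_1\rvert\le\frac{C(n)}{\log(r/\ell)}\,.
\]

\textup{(b)} For $\Lambda=\ell^{-2}$ and $\gamma>n/2+8$,
\[
\sum_j(\Lambda-\lambda_j)_+^\gamma
=L_{\gamma,n}\Lambda^{\gamma+n/2}\Bigl(\lvert\Omega\rvert-(1+\varepsilon_2)\,\frac{2\gamma+n}{8\Lambda}\,M(\ell)\Bigr)\,,
\qquad\lvert\varepsilon_2\rvert\le\frac{C(n,\gamma)}{\log(r/\ell)}\,.
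\]

\textup{(c)} There are constants $K_1(n)$ and $K_2(n,\gamma)$ such that, for $t\le r^2/K_1$, $\Lambda\ge K_2/r^2$
and $\gamma>n/2+8$,
\[
\sum_je^{-t\lambda_j}\le\frac{\lvert\Omega\rvert}{(4\pi t)^{n/2}}\Bigl(1-\frac{t}{8r^2}\Bigr)\,,\qquad
\sum_j(\Lambda-\lambda_j)_+^\gamma\le L_{\gamma,n}\lvert\Omega\rvert\Lambda^{\gamma+n/2}
\Bigl(1-\frac{2\gamma+n}{16\Lambda r^2}\Bigr)\,.
\]
In particular, inequalities~\eqref{e.kac} and~\eqref{e.berezin} hold.
\end{thm}

\begin{proof}
Part (a) follows from Theorem~\ref{t.trace} with $z=t$ and from Lemma~\ref{l.log}.

For part (b) we use the inversion formula
\begin{equation}\label{e.inversion}
\frac{\tau_+^\beta}{\Gamma(\beta+1)}=\frac1{2\pi i}\int_{\re z=\ell^2}e^{z\tau}z^{-\beta-1}\,dz\,,
\qquad\tau\in\R\,,\ \beta>0\,.
\end{equation}
By Fubini's theorem, it implies that
\begin{equation}\label{e.riesz}
\sum_j(\Lambda-\lambda_j)_+^\gamma
=\frac{\Gamma(\gamma+1)}{2\pi i}\int_{\re z=\ell^2}e^{z\Lambda}\,z^{-\gamma-1}\Tr e^{-zH}\,dz\,.
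\end{equation}
On the line of integration we have $\lvert e^{z\Lambda}\rvert=e$ and $\lvert z\rvert=a\ell^2$, where
$a=\lvert z\rvert/\re z\ge1$. The inequality $W(\tau/\sqrt a)\le a^{3/2}W(\tau)$ gives
$R(\sqrt a\,\ell)\le aR(\ell)$. Since $W$ is decreasing, we also have
\[
0\le M(\ell)-M(\sqrt a\,\ell)\le\frac{\mu(\{\delta\le\sqrt a\,\ell\})}{\ell}
\le\frac{R(\ell)}{W(\sqrt a)}\le Ca^{3/2}R(\ell)\,.
\]
Theorem~\ref{t.trace} therefore shows that
\[
\Bigl\lvert\Tr e^{-zH}-(4\pi z)^{-n/2}\Bigl(\lvert\Omega\rvert-\frac z4M(\ell)\Bigr)\Bigr\rvert
\le Ca^{n+7}\lvert z\rvert^{1-n/2}R(\ell)=Ca^{n/2+8}\Lambda^{n/2-1}R(\ell)\,.
\]
We substitute this into~\eqref{e.riesz}. By~\eqref{e.inversion}, the two explicit terms contribute
\[
L_{\gamma,n}\Lambda^{\gamma+n/2}\Bigl(\lvert\Omega\rvert-\frac{\gamma+n/2}{4\Lambda}\,M(\ell)\Bigr)\,.
\]
Writing $z=\ell^2(1+i\tau)$, we see that the remainder contributes at most
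\[
C(n,\gamma)\,\Lambda^{\gamma+n/2-1}R(\ell)\int_{\R}(1+\tau^2)^{(n/2+7-\gamma)/2}\,d\tau\,.
\]
The last integral is finite because $\gamma>n/2+8$, and Lemma~\ref{l.log} completes the proof of (b).

Finally, if $K_1$ and $K_2$ are large enough, then $\lvert\varepsilon_1\rvert,\lvert\varepsilon_2\rvert\le1/2$.
Part (c) follows since $M(\ell)\ge\lvert\Omega\rvert/r^2$.
\end{proof}

For a fixed domain, the second term is governed by the number $\kappa(\Omega)=-P'(0+)$ from Lemma~\ref{l.k}.
Let $\sigma_n$ be the surface area of the unit sphere in $\R^n$.

\begin{cor}\label{c.log}
For every bounded convex domain $\Omega\subset\R^n$, as $t\to0$,
\begin{equation}\label{e.log}
(4\pi t)^{n/2}\Tr e^{-tH}=\lvert\Omega\rvert-\frac{\kappa(\Omega)}{8}\,t\log\frac1t+o\Bigl(t\log\frac1t\Bigr)\,,
\end{equation}
and
\begin{equation}\label{e.minkowski}
\kappa(\Omega)\ge(n-1)\,\sigma_n^{1/(n-1)}P(0)^{(n-2)/(n-1)}\,.
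\end{equation}
If $n\ge3$, then balls are determined among bounded convex domains by the spectrum of $H$.
\end{cor}

\begin{proof}
By~\eqref{e.M} we have $M(\ell)=(\kappa(\Omega)+o(1))\log(1/\ell)$ as $\ell\to0$, so~\eqref{e.log} follows from
Theorem~\ref{t.main}(a). The Minkowski sum of $\Omega_\rho$ and the ball of radius $\rho$ centered at the origin is
contained in $\Omega$. Hence the Brunn--Minkowski theorem gives
\[
P(0)^{1/(n-1)}\ge P(\rho)^{1/(n-1)}+\rho\,\sigma_n^{1/(n-1)}\,,\qquad0<\rho<r\,.
\]
Letting $\rho\to0$ we obtain~\eqref{e.minkowski}, which is an equality for balls. By~\eqref{e.log}, the spectrum
determines $\lvert\Omega\rvert$ and $\kappa(\Omega)$. If $n\ge3$ and these two numbers are the same as for a ball,
then~\eqref{e.minkowski} shows that $P(0)$ is at most the perimeter of that ball. By the equality case of the
isoperimetric inequality, $\Omega$ is then a ball.
\end{proof}

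\begin{rem}\label{r.examples}
If $\partial\Omega$ is of class $C^2$, with principal curvatures $\kappa_1,\dots,\kappa_{n-1}$, then
$P(\rho)=\int_{\partial\Omega}\prod_i(1-\rho\kappa_i)\,d\mathcal H^{n-1}$ for small $\rho$. If $\Omega$ is a
polytope and $E$ is an $(n-2)$-dimensional face with interior dihedral angle $\theta_E$, then in passing to
$\Omega_\rho$ each of the two facets at $E$ loses a strip of width $\rho\cot(\theta_E/2)$. In these two cases we
therefore have, respectively,
\[
\kappa(\Omega)=\int_{\partial\Omega}(\kappa_1+\dots+\kappa_{n-1})\,d\mathcal H^{n-1}
\qquad\text{and}\qquad
\kappa(\Omega)=2\sum_E\cot(\theta_E/2)\,\mathcal H^{n-2}(E)\,.
\]
In both cases $k(\rho)=\kappa(\Omega)+O(\rho)$. Since $R(\ell)$ is bounded by Lemma~\ref{l.log},
Theorem~\ref{t.trace} shows that the remainder in~\eqref{e.log} is then $O(t)$.
\end{rem}

We close with what we can prove at all energies. For a unit vector $e$, let
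$\delta_e(x)=\inf\{\lvert\tau\rvert:x+\tau e\notin\Omega\}$. The proof below is the lifting argument of Laptev and
Weidl~\cite{LaptevWeidl}. It was used in~\cite{GLW} to bound Riesz means of the Dirichlet Laplacian, with the
potential $1/(4\delta_e^2)$ appearing on the right-hand side. Only the one-dimensional estimate is different here.

\begin{prop}\label{p.all}
Let $\gamma\ge3/2$ and let $\Omega\subset\R^n$ be a bounded open set. For every unit vector $e$, the eigenvalues of
the Friedrichs extension of $-\Delta-1/(4\delta_e^2)$ satisfy the inequality in~\eqref{e.berezin} for all
$\Lambda>0$. If $\Omega$ is convex, then the same is true for $-\Delta-1/(4n\delta^2)$.
\end{prop}

\begin{proof}
Consider first the interval $(0,\pi)$. For $u=v\sqrt{\sin x}\in C_0^\infty(0,\pi)$,
\[
\int_0^\pi\Bigl(\lvert u'\rvert^2-\frac{u^2}{4\sin^2x}\Bigr)\,dx
=\int_0^\pi\Bigl(\lvert v'\rvert^2+\frac{v^2}{4}\Bigr)\sin x\,dx\,.
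\]
The Legendre operator has the eigenvalues $j(j+1)$, $j\ge0$, and $\sin^{-2}x-x^{-2}\ge1/3$ on $(0,\pi/2]$.
By the min--max principle, the eigenvalues of the critical Hardy operator on $(0,\pi)$ are thus at least
\[
\Bigl(j+\frac12\Bigr)^2+\frac1{12}=\int_j^{j+1}\tau^2\,d\tau\,,\qquad j=0,1,2,\dots\,.
\]
By Jensen's inequality and scaling, the Riesz mean of order $\beta\ge1$ of the critical Hardy operator on any
bounded interval $I$ is at most $L_{\beta,1}\lvert I\rvert\Lambda^{\beta+1/2}$.

Choose coordinates $x=(x',x_n)$ in which $e$ is the last basis vector. Let $A(x')$ be the direct sum of the critical
Hardy operators on the components of the section $\Omega(x')=\{x_n:(x',x_n)\in\Omega\}$, and let
$V(x')=(\Lambda-A(x'))_+$, extended by zero to $L^2(\R)$. With $\beta=\gamma+(n-1)/2$ we have
$\Tr V(x')^\beta\le L_{\beta,1}\lvert\Omega(x')\rvert\Lambda^{\beta+1/2}$. The function $V$ is weakly measurable,
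since $\langle(A(x')+1)^{-1}f,f\rangle$ is lower semicontinuous in $x'$ by its variational characterization.
In the sense of forms on $C_0^\infty(\Omega)$,
\[
-\Delta-\frac1{4\delta_e^2}-\Lambda\ge-\Delta_{x'}-V(x')\,.
\]
The theorem of Laptev and Weidl~\cite{LaptevWeidl} for operator-valued potentials states that
\[
\Tr(-\Delta_{x'}-V)_-^\gamma\le L_{\gamma,n-1}\int_{\R^{n-1}}\Tr V(x')^{\gamma+(n-1)/2}\,dx'\,,\qquad\gamma\ge3/2\,.
\]
The first claim follows from the min--max principle, because $L_{\gamma,n-1}L_{\beta,1}=L_{\gamma,n}$.

If $\Omega$ is convex and $e_1,\dots,e_n$ is an orthonormal basis, then comparison with a supporting half space gives
$\delta^{-2}\le\sum_i\delta_{e_i}^{-2}$. Hence $-\Delta-1/(4n\delta^2)$ dominates the average of the operators
$-\Delta-1/(4\delta_{e_i}^2)$. The Riesz mean associated with a form $q$ is the supremum of
$\sum_i(\Lambda-q(f_i))_+^\gamma$ over finite orthonormal families $(f_i)$ in $C_0^\infty(\Omega)$. It is therefore
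convex and nonincreasing in $q$, and the second claim follows from the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFL}
R.~D. Benguria, R.~L. Frank, and M.~Loss.
\newblock The sharp constant in the {H}ardy--{S}obolev--{M}az'ya inequality in the three dimensional upper half-space.
\newblock {\em Math. Res. Lett.}, 15:613--622, 2008.

\bibitem{Berezin}
F.~A. Berezin.
\newblock Covariant and contravariant symbols of operators.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 36:1134--1167, 1972.

\bibitem{BrezisMarcus}
H.~Brezis and M.~Marcus.
\newblock Hardy's inequalities revisited.
\newblock {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 25:217--237, 1997.

\bibitem{BruningSeeley}
J.~Br\"uning and R.~Seeley.
\newblock The resolvent expansion for second order regular singular operators.
\newblock {\em J. Funct. Anal.}, 73:369--429, 1987.

\bibitem{Callias}
C.~J. Callias.
\newblock The heat equation with singular coefficients. {I}.
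\newblock {\em Comm. Math. Phys.}, 88:357--385, 1983.

\bibitem{CoulhonSikora}
T.~Coulhon and A.~Sikora.
\newblock Gaussian heat kernel upper bounds via the {P}hragm\'en--{L}indel\"of theorem.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 96:507--544, 2008.

\bibitem{Davies}
E.~B. Davies.
\newblock {\em Heat kernels and spectral theory}.
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem{FMaT}
S.~Filippas, V.~Maz'ya, and A.~Tertikas.
\newblock Critical {H}ardy--{S}obolev inequalities.
\newblock {\em J. Math. Pures Appl. (9)}, 87:37--56, 2007.

\bibitem{FMoT}
S.~Filippas, L.~Moschini, and A.~Tertikas.
\newblock Sharp two-sided heat kernel estimates for critical {S}chr\"odinger operators on bounded domains.
\newblock {\em Comm. Math. Phys.}, 273:237--281, 2007.

\bibitem{FLsingular}
R.~L. Frank and S.~Larson.
\newblock Semiclassical asymptotics for a class of singular {S}chr\"odinger operators.
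\newblock In {\em Partial differential equations, spectral theory, and mathematical physics. The Ari Laptev anniversary volume}, pages 155--176. EMS Press, Berlin, 2021.

\bibitem{FLRiesz}
R.~L. Frank and S.~Larson.
\newblock Riesz means asymptotics for {D}irichlet and {N}eumann {L}aplacians on {L}ipschitz domains.
\newblock {\em Invent. Math.}, 241, 2025.

\bibitem{FLNeumann}
R.~L. Frank and S.~Larson.
\newblock Uniform bounds for {N}eumann heat kernels and their traces in convex sets.
\newblock arXiv:2601.07341, 2026.

\bibitem{FrankLoss}
R.~L. Frank and M.~Loss.
\newblock Hardy--{S}obolev--{M}az'ya inequalities for arbitrary domains.
\newblock {\em J. Math. Pures Appl. (9)}, 97:39--54, 2012.

\bibitem{GLW}
L.~Geisinger, A.~Laptev, and T.~Weidl.
\newblock Geometrical versions of improved {B}erezin--{L}i--{Y}au inequalities.
\newblock {\em J. Spectr. Theory}, 1:87--109, 2011.

\bibitem{Kac}
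M.~Kac.
\newblock Can one hear the shape of a drum?
\newblock {\em Amer. Math. Monthly}, 73(4, part II):1--23, 1966.

\bibitem{LaptevWeidl}
A.~Laptev and T.~Weidl.
\newblock Sharp {L}ieb--{T}hirring inequalities in high dimensions.
\newblock {\em Acta Math.}, 184:87--111, 2000.

\bibitem{LiYau}
P.~Li and S.-T. Yau.
\newblock On the {S}chr\"odinger equation and the eigenvalue problem.
\newblock {\em Comm. Math. Phys.}, 88:309--318, 1983.

\bibitem{MMP}
M.~Marcus, V.~J. Mizel, and Y.~Pinchover.
\newblock On the best constant for {H}ardy's inequality in {$\R^n$}.
\newblock {\em Trans. Amer. Math. Soc.}, 350:3237--3255, 1998.

\bibitem{McKeanSinger}
H.~P. McKean, Jr. and I.~M. Singer.
\newblock Curvature and the eigenvalues of the {L}aplacian.
\newblock {\em J. Differential Geometry}, 1:43--69, 1967.

\bibitem{NIST}
F.~W.~J. Olver, D.~W. Lozier, R.~F. Boisvert, and C.~W. Clark, editors.
\newblock {\em {NIST} handbook of mathematical functions}.
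\newblock Cambridge University Press, Cambridge, 2010.

\bibitem{Schneider}
R.~Schneider.
\newblock {\em Convex bodies: the {B}runn--{M}inkowski theory}.
\newblock Cambridge University Press, Cambridge, second edition, 2014.

\end{thebibliography}

\end{document}
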